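\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{THEOREM}
\newtheorem{pro}{PROPOSITION}
\theoremstyle{definition}
\newtheorem{rmk}{REMARK}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{An elementary proof of the asymptotics of the confluent hypergeometric determinant with discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\hrule\vskip .3cm

\noindent{\bf Abstract }
Xu, Zhao and Zhao found the large gap asymptotics, including the constant, of the Fredholm determinant of the confluent hypergeometric kernel multiplied by a step function. We prove their formula, with the same range of parameters, remainder, uniformity and derivative estimates, using only the basic theory of orthogonal polynomials on the unit circle and classical function theory. The determinant is a limit of ratios of Toeplitz determinants, in which two singularities interact through a covariance. An exact identity shows that this covariance differs from its limit by quadratic terms, and one trial polynomial in Szeg\H{o}'s extremal problem is enough to bound them. No Riemann-Hilbert problem or Painlev\'e equation enters the argument. As a complement, we give a short derivation of the coupled Painlev\'e V representation of the determinant.

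\vskip .5cm
\tableofcontents

\section{Introduction}

Near a point of the bulk where the weight of a unitary ensemble has a root-type singularity and a jump, the rescaled eigenvalues converge to a determinantal process with the confluent hypergeometric kernel; see \cite{BO,BNR,DKV}. For $\alpha>-\frac12$ and $\beta\in i\mathbb{R}$, this kernel is
\begin{equation}\label{kernel}
K(x,y)=\frac{A(x)\overline{A(y)}-\overline{A(x)}A(y)}{2\pi i(x-y)},\qquad
A(x)=\kappa\,\omega(x)e^{-ix}\phi(1+\alpha+\beta,1+2\alpha,2ix),
\end{equation}
where $\phi={}_1F_1$ is Kummer's function and
$$
\kappa=\frac{|\Gamma(1+\alpha+\beta)|}{\Gamma(1+2\alpha)},\qquad
\omega(x)=\chi_\beta(x)^{1/2}|2x|^{\alpha},\qquad \chi_\beta(x)=e^{-\beta\pi i\sgn x}.
$$
Let $n\ge1$ and $r_0<\dots<r_n$, with $r_m=0$ for some $0\le m\le n$. The numbers of particles in the intervals $(tr_k,tr_{k+1})$ have the joint generating function
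\begin{equation}\label{defF}
F=F(t\vec r,\vec\gamma;\alpha,\beta)=\det(I-K\sigma),\qquad
\sigma=\sum_{k=0}^{n-1}\gamma_k\mathbf{1}_{(tr_k,tr_{k+1})},
\end{equation}
where the operators act on $L^2(tr_0,tr_n)$.

For the sine kernel, $\alpha=\beta=0$, the study of $F$ as $t\to+\infty$ goes back to Basor and Widom \cite{BW}; Charlier \cite{Ch} treated any number of intervals with a quantitative remainder. For general $\alpha,\beta$ and the interval $(-t,t)$, the gap probability was analyzed by Deift, Krasovsky and Vasilevska \cite{DKV} and by Xu and Zhao \cite{XZ}, and its thinned version by Dai and Zhai \cite{DZ}. Smooth functions $\sigma$ were considered by Gorbunov \cite{Go}. The general step function is the subject of the paper \cite{XZZ} by Xu, Zhao and Zhao. They derive a Lax pair for a coupled Painlev\'e V system from a Riemann-Hilbert (RH) problem, carry out steepest descent analyses as $t\to0^+$ and as $t\to+\infty$, and determine the constant term from an action integral.

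The problem is close to that of Toeplitz determinants with Fisher-Hartwig (FH) singularities. For fixed singularities we refer to \cite{Wi,Ba78,BS,Eh,DIK}. In particular, the idea of separating the singularities and then using an exact formula for a single one comes from Basor \cite{Ba79} and B\"ottcher and Silbermann \cite{BS}. For \eqref{defF}, however, the distance $\delta$ between the singularities is of order $t/N$, where $N$ is the size of the matrix. In this regime RH analysis gives the full asymptotics for two singularities \cite{CK}, and asymptotics up to a bounded factor for any number of them \cite{Fa}. Other approaches include random matrix dynamics \cite{BF} and operator-theoretic bounds on cumulants \cite{BD}. Recently Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{CMNN} used Gaussian multiplicative chaos to prove FH formulas for circular beta ensembles. For approaching root singularities, their error is a negative power of $N\delta$.

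Here we prove a separation theorem with error $\Oh(1/(N\delta))$ by a short direct argument, and obtain the asymptotics of $F$ by letting $N\to\infty$. None of the asymptotic results just mentioned is used, nor is the strong Szeg\H{o} theorem.

\subsection{Main results}

Throughout, $G$ is the Barnes $G$-function, $\gamma_{-1}=\gamma_n=0$, and
\begin{equation}\label{defb}
b_k=\frac1{2\pi i}\ln\frac{1-\gamma_{k-1}}{1-\gamma_k},\qquad k=0,\dots,n.
\end{equation}
Note that $\sum_kb_k=0$. Our main purpose is to give a simple proof of the following theorem.

\begin{thm}[{\cite[Theorem 2]{XZZ}}]\label{thm:main}
Let $\alpha>-\frac12$, $\beta\in i\mathbb{R}$ and $\vec\gamma\in[0,1)^n$. As $t\to+\infty$,
\begin{equation}\label{main}
\begin{aligned}
\ln F={}&\sum_{k\ne m}2ib_kr_kt+\sum_{k\ne m}(2\beta b_k-2b_k^2)\ln|2r_kt|
-\sum_{j<k;\ j,k\ne m}2b_jb_k\ln\left|\frac{2r_jr_kt}{r_k-r_j}\right|\\
&-\frac\alpha2\ln\left[(1-\gamma_{m-1})(1-\gamma_m)\right]
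+\ln\frac{G(1+\alpha+\beta+b_m)G(1+\alpha-\beta-b_m)}{G(1+\alpha+\beta)G(1+\alpha-\beta)}\\
&+\sum_{k\ne m}\ln\left[G(1+b_k)G(1-b_k)\right]+\Oh\left(\frac1t\right).
\end{aligned}
\end{equation}
Every partial derivative of order $\ell$ of the remainder with respect to $\gamma_0,\dots,\gamma_{n-1}$ is $\Oh((\ln t)^\ell/t)$. These estimates are uniform for $\gamma_k$ in compact subsets of $[0,1)$ and for bounded $\vec r$ with $\min_k(r_{k+1}-r_k)\ge\epsilon>0$.
\end{thm}

To state the separation theorem, let $\mu$ be normalized arc length on the unit circle $\T$, and put
$$
D_N(w)=\det\left(\int z^{k-j}w\,d\mu\right)_{j,k=0}^{N-1},\qquad w_s(z)=|(1-z)^s|^2,\quad \re s>-\tfrac12 .
$$
All powers and logarithms take their principal values.

\begin{thm}\label{thm:sep}
Fix $n\ge1$, $0\le a<\frac12$ and $s_*>0$. Let
\begin{equation}\label{defw}
w(z)=\prod_{k=0}^nw_{s_k}(\bar z_kz),\qquad z_k\in\T,\quad |s_k|\le s_*,\quad \re s_k\ge-a,
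\end{equation}
and $\delta=\min_{j\ne k}|z_j-z_k|$. If $N\ge2$ and $N\delta\ge1$, then
\begin{equation}\label{sep}
\Big|\ln D_N(w)-\sum_{k=0}^n\ln D_N(w_{s_k})+\sum_{j\ne k}s_j\bar s_k\ln(1-\bar z_jz_k)\Big|\le\frac{C}{N\delta},
\end{equation}
where $C$ depends only on $n$, $a$ and $s_*$.
\end{thm}

For completeness we also prove the other theorem of \cite{XZZ}, although our proof of Theorem \ref{thm:main} does not need it. The coupled Painlev\'e V system is
\begin{equation}\label{CPV}
\frac{dv_k}{dt}=\frac{\partial H}{\partial u_k},\qquad \frac{du_k}{dt}=-\frac{\partial H}{\partial v_k},\qquad k\ne m,
\end{equation}
with
\begin{equation}\label{defH}
\begin{aligned}
tH={}&\sum_{k\ne m}\left[2itr_ku_kv_k-\alpha u_k(v_k^2-1)-\beta u_k(v_k-1)^2+u_k^2v_k(v_k-1)^2\right]\\
&+\sum_{j<k;\ j,k\ne m}u_ju_k(v_j+v_k)(v_j-1)(v_k-1).
\end{aligned}
\end{equation}

\begin{thm}[{\cite[Theorem 1]{XZZ}}]\label{thm:PV}
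Under the assumptions of Theorem \ref{thm:main}, the system \eqref{CPV} has a solution on $(0,\infty)$ along which $\ln F=\int_0^tH(\tau)\,d\tau$. With $c_k=\sgn(r_k)\chi_\beta(r_k)\frac{\gamma_k-\gamma_{k-1}}{2\pi i}$, we have
\begin{align}
H(t)&=\frac{i\kappa^2t^{2\alpha}}{2\alpha+1}\sum_{k\ne m}c_k|2r_k|^{2\alpha+1}+\Oh\left(t^{2\alpha+1}+t^{4\alpha+1}\right),&&t\to0^+,\label{H0}\\
H(t)&=\sum_{k=0}^n2ib_kr_k-\Big(\sum_{k=0}^nb_k^2+2\beta b_m\Big)t^{-1}+\Oh(t^{-2}),&&t\to+\infty.\label{Hinf}
\end{align}
\end{thm}

\begin{rmk}
In \cite{XZZ} the error in \eqref{H0} is written as $\Oh(t^{2\alpha+1})$, which is the same for $\alpha\ge0$. For $\alpha<0$ and $\vec\gamma\ne0$ the additional term is necessary. Indeed, the Fredholm series gives $F=1-ct^{2\alpha+1}+\Oh(t^{2\alpha+2})$ with $c>0$, so that $\ln F$ contains the term $-\frac12c^2t^{4\alpha+2}$.
\end{rmk}

Section \ref{sec:OP} contains the exact formulas: the Toeplitz approximation of $F$, and an identity for the mixed derivatives of $\ln D_N$ with respect to the exponents. In Section \ref{sec:asy} we estimate these derivatives. The theorems are proved in Section \ref{sec:proofs}. The classical formulas for the weight $w_s$ are verified in the Appendix.

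\section{Toeplitz determinants and orthogonal polynomials}\label{sec:OP}

\subsection{Orthogonal polynomials on the unit circle}

Let $w$ be integrable and positive almost everywhere on $\T$. Let $\Phi_l$ be the monic orthogonal polynomial of degree $l$ in $L^2(w\,d\mu)$, let $h_l$ be its squared norm, and put $\Phi_l^*(z)=z^l\overline{\Phi_l(1/\bar z)}$. We use the following textbook facts; see \cite[Sections 1.5, 1.7 and 2.2]{Si}.
\begin{itemize}
\item[(P1)] $D_N(w)=h_0\cdots h_{N-1}$. The polynomial $\Phi_l^*$ is orthogonal to $z,\dots,z^l$. It minimizes $\int|P|^2w\,d\mu$ among polynomials with $\deg P\le l$ and $P(0)=1$, and the minimum is $h_l$.
\item[(P2)] The zeros of $\Phi_l$ lie in $|z|<1$. Hence $B_l=\Phi_l/\Phi_l^*$ satisfies $|B_l|\le1$ in the unit disk and $|B_l|=1$ on $\T$.
\item[(P3)] $\Phi_l=z\Phi_{l-1}+\Phi_l(0)\Phi_{l-1}^*$ and $h_l=(1-|\Phi_l(0)|^2)h_{l-1}$.
\item[(P4)] The orthogonal projection onto the polynomials of degree less than $N$ has the kernel
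$$
K_N(z,\xi)=\frac{\Phi_N^*(z)\overline{\Phi_N^*(\xi)}-\Phi_N(z)\overline{\Phi_N(\xi)}}{h_N(1-z\bar\xi)}.
$$
\end{itemize}
For the weight $w_s$ everything is explicit (see the Appendix):
\begin{gather}
\Phi_N(z)=\frac{(1+s+\bar s)_N}{(1+s)_N}\,{}_2F_1(-N,1+s;1+s+\bar s;1-z),\label{onePhi}\\
h_N=\frac{N!\,\Gamma(N+1+s+\bar s)}{|\Gamma(N+1+s)|^2}=1+\Oh\left(\frac1{N+1}\right),\label{oneh}\\
\ln D_N(w_s)=|s|^2\ln N+\ln\frac{G(1+s)G(1+\bar s)}{G(1+s+\bar s)}+o(1),\qquad N\to\infty.\label{oneD}
\end{gather}
The estimate in \eqref{oneh} is uniform for $N\ge0$ and for $s$ in compact subsets of $\re s>-\frac12$.

\subsection{Toeplitz approximation of the Fredholm determinant}

The following limit is of a familiar kind \cite{BNR,DKV}. We include the proof.

\begin{pro}\label{pro:limit}
We have $0\le K\le I$ on $L^2(tr_0,tr_n)$. Let $\vec\gamma\in(-\infty,1)^n$, and let $w$ be the weight \eqref{defw} with
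\begin{equation}\label{choice}
z_k=e^{2itr_k/N},\qquad s_m=\alpha+\beta+b_m,\qquad s_k=b_k\quad(k\ne m).
\end{equation}
Then
\begin{equation}\label{limit}
F=e^{2it\sum_kb_kr_k}\lim_{N\to\infty}\frac{D_N(w)}{D_N(w_{\alpha+\beta})}.
\end{equation}
\end{pro}

\begin{proof}
Put $s=\alpha+\beta$. For $0<|\theta|<2\pi$,
\begin{equation}\label{ws}
w_s(e^{i\theta})=|2\sin(\theta/2)|^{2\alpha}e^{i\beta\theta}\chi_\beta(\theta).
\end{equation}
Define $\sigma_N(e^{i\theta})=\sigma(N\theta/2)$ for $|\theta|\le\pi$ and large $N$. We apply \eqref{ws} to each factor of $w$. Since $\sum b_k=0$ and $e^{-2\pi ib_k}=(1-\gamma_k)/(1-\gamma_{k-1})$, we find
\begin{equation}\label{wsigma}
(1-\sigma_N)w_s=e^{2it\sum_kb_kr_k/N}w.
\end{equation}

Let $\Phi_N$, $h_N$ and $K_N$ belong to $w_s$. For a polynomial $P$ and $|x|<\pi N/2$, put
\begin{equation}\label{hat}
\widehat P(x)=\frac{(1+s)_N}{|(1+s)_N|}\,h_N^{-1/2}e^{-ix}P(e^{2ix/N})\,w_s(e^{2ix/N})^{1/2}.
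\end{equation}
Under this change of variable, $K_N$ becomes the orthogonal projection in $L^2(dx)$ with kernel
$$
\widehat K_N(x,y)=\frac{\widehat\Phi_N(x)\overline{\widehat\Phi_N(y)}-\overline{\widehat\Phi_N(x)}\widehat\Phi_N(y)}{\pi N(e^{2i(x-y)/N}-1)}.
$$
Writing the Toeplitz matrix in the orthonormal basis gives $D_N((1-\sigma_N)w_s)/D_N(w_s)=\det(I-\widehat K_N\sigma)$.

The quantity $(-N)_j(1-e^{2ix/N})^j$ tends to $(2ix)^j$ and is bounded in modulus by $|N(1-e^{2ix/N})|^j$. Hence, by \eqref{onePhi}, \eqref{oneh} and \eqref{ws}, the analytic continuation of $\widehat\Phi_N/\omega$ converges to $A/\omega$ locally uniformly in $\mathbb{C}$. It follows that $\widehat K_N(x,y)/(\omega(x)\omega(y))$ converges locally uniformly to the entire function $K(x,y)/(\omega(x)\omega(y))$. Since $\omega^2$ is locally integrable, $K$ is of trace class on $L^2(tr_0,tr_n)$ and $\widehat K_N\to K$ there in the Hilbert-Schmidt norm. In particular $0\le K\le I$. By Hadamard's inequality and dominated convergence in the Fredholm series, $\det(I-\widehat K_N\sigma)\to F$. With \eqref{wsigma}, this proves \eqref{limit}.
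\end{proof}

\subsection{Differential identity}

Write the weight \eqref{defw} as $w=e^{V_0+\dots+V_n}$, where
\begin{equation}\label{defV}
V_k=\bar s_k\lambda_k+s_k\bar\lambda_k,\qquad
\lambda_k(z)=\ln(1-z_k\bar z)=-\int_0^{z_k}g_\zeta(z)\,d\zeta,\qquad g_\zeta(z)=\frac1{z-\zeta},
\end{equation}
and the integral is taken along the radius. Introduce the bilinear form
\begin{equation}\label{defCov}
\Cov(f,g)=\frac12\iint(f(z)-f(\xi))(g(z)-g(\xi))\,|K_N(z,\xi)|^2w(z)w(\xi)\,d\mu(z)\,d\mu(\xi).
\end{equation}
For $\vec\tau\in[0,1]^{n+1}$ we have
\begin{equation}\label{diffid}
\partial_{\tau_j}\partial_{\tau_k}\ln D_N\big(e^{\sum_l\tau_lV_l}\big)=\Cov(V_j,V_k),
\end{equation}
where the right-hand side is computed with the weight $e^{\sum\tau_lV_l}$. Indeed, if $T$ is the Toeplitz matrix of this weight, the left-hand side is
\begin{multline*}
\tr(T^{-1}\partial_j\partial_kT)-\tr(T^{-1}\partial_jT\,T^{-1}\partial_kT)\\
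=\int V_jV_kK_N(z,z)w\,d\mu-\iint V_j(z)V_k(\xi)|K_N(z,\xi)|^2w(z)w(\xi)\,d\mu\,d\mu,
\end{multline*}
and $K_N(z,z)=\int|K_N(z,\xi)|^2w(\xi)\,d\mu(\xi)$.

By \eqref{defV}, it suffices to know the covariances of the functions $g_\zeta$ and $\bar g_\zeta$. Put $B=B_N$, and let $\nu(f)=h_N^{-1}\int f\,|\Phi_N|^2w\,d\mu$, so that $\nu(1)=1$. For $|\zeta|<1$ define
\begin{equation}\label{defXYZ}
Z(\zeta)=\nu(\zeta g_\zeta\bar B),\qquad X(\zeta)=B(\zeta)Z(\zeta),\qquad Y(\zeta)=B(\zeta)(1+X(\zeta)).
\end{equation}
The next proposition is a version for the circle of the determinantal formula for resolvent correlations \cite{BE}. The identities \eqref{orth} in its proof are related to Khrushchev's formula for the measure $\nu$ \cite{Kh}.

\begin{pro}\label{pro:identity}
Let $|\zeta|,|\eta|<1$, and let the subscripts $1$ and $2$ denote values at $\zeta$ and $\eta$. Then
\begin{align}
(\zeta-\eta)^2\Cov(g_\zeta,g_\eta)&=X_1+X_2+2X_1X_2-Y_1Z_2-Y_2Z_1,\label{id1}\\
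(1-\zeta\bar\eta)^2\Cov(g_\zeta,\bar g_\eta)&=1+X_1+\bar X_2+2X_1\bar X_2-Y_1\bar Y_2-Z_1\bar Z_2.\label{id2}
\end{align}
\end{pro}

\begin{proof}
The polynomial $P=(\Phi_N-B(\zeta)\Phi_N^*)g_\zeta$ has degree less than $N$. Thus $\zeta P\perp\Phi_N$ and $zP\perp\Phi_N^*$. Since $zg_\zeta=1+\zeta g_\zeta$, these two relations read
\begin{equation}\label{orth}
\nu(\zeta g_\zeta)=X(\zeta),\qquad \nu\big((1+\zeta g_\zeta)B\big)=Y(\zeta).
\end{equation}
By (P4), the measure in \eqref{defCov} equals $|B(z)-B(\xi)|^2|z-\xi|^{-2}d\nu(z)\,d\nu(\xi)$. For $z,\xi\in\T$ we have
$$
g_\zeta(z)-g_\zeta(\xi)=(\xi-z)g_\zeta(z)g_\zeta(\xi),\qquad (z-\xi)^2=-z\xi\,|z-\xi|^2,
$$
and $|B(z)-B(\xi)|^2=2-B(z)\bar B(\xi)-\bar B(z)B(\xi)$. The double integrals therefore factor:
\begin{align*}
\Cov(g_\zeta,g_\eta)&=\nu(fB)\nu(f\bar B)-\nu(f)^2,& f&=zg_\zeta g_\eta=\frac{\zeta g_\zeta-\eta g_\eta}{\zeta-\eta},\\
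\Cov(g_\zeta,\bar g_\eta)&=\nu(f)^2-\nu(fB)\nu(f\bar B),& f&=g_\zeta\bar g_\eta=\frac{1+\zeta g_\zeta+\overline{\eta g_\eta}}{1-\zeta\bar\eta}.
\end{align*}
By \eqref{orth}, the left-hand sides of \eqref{id1} and \eqref{id2} are
$$
(Y_1-Y_2)(Z_1-Z_2)-(X_1-X_2)^2\quad\text{and}\quad(1+X_1+\bar X_2)^2-(Y_1+\bar Z_2)(Z_1+\bar Y_2).
$$
It remains to expand and to use $YZ=X+X^2$.
\end{proof}

Apart from the term $1$, everything on the right of \eqref{id1} and \eqref{id2} is at least quadratic in $B$ and $Z$. For this reason, bounds of order $N^{-1/2}$ in the mean will give an error of order $N^{-1}$.

\section{Asymptotic analysis as $N\delta\to\infty$}\label{sec:asy}

In this section the assumptions of Theorem \ref{thm:sep} are in force. The letter $C$ denotes constants that depend only on $n$, $a$ and $s_*$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. We fix $p\in(1,2]$ with $2ap<1$.

\subsection{Approximation of the Szeg\H{o} function}

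The function $S(z)=\prod_k(1-\bar z_kz)^{s_k}$ belongs to the Hardy space $H^2$, with $S(0)=1$ and $|S|^2=w$ on $\T$. For every polynomial with $P(0)=1$ we therefore have
\begin{equation}\label{pyth}
\int|P|^2w\,d\mu=1+\|PS-1\|^2 .
\end{equation}
In particular $h_l\ge1$. Put
$$
\Lambda(z)=\prod_{k=0}^n\left(1+\frac1{N|z-z_k|}\right)^{a_k},\qquad a_k=\max(0,-\re s_k),
$$
and let $\Omega$ be the set of points of $\T$ within distance $1/(2N)$ of some $z_k$. Since $N\delta\ge1$,
\begin{equation}\label{Lambda}
\Lambda\le C\ \text{ on }\T\setminus\Omega,\qquad \int_\Omega\Lambda^{2p}\,d\mu\le\frac CN.
\end{equation}
The first estimate below bounds a prediction error. For fixed root singularities, bounds of this kind go back to Ibragimov and Solev \cite{IS}.

\begin{pro}\label{pro:szego}
We have $h_l\le1+C/N$ for $l\ge\lfloor N/2\rfloor$. The function $E=\Phi_N^*S-1$ satisfies
\begin{equation}\label{Ebounds}
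|1+E|\le C\Lambda\ \text{ on }\T,\qquad \int\left(|E|^2+|E|^{2p}\right)d\mu\le\frac CN.
\end{equation}
\end{pro}

\begin{proof}
We first show that, for any number of factors in \eqref{defw},
\begin{equation}\label{implication}
l\le N\ \text{ and }\ h_l\le1+C_0/N\quad\Longrightarrow\quad|\Phi_l^*S|\le C\big(1+\sqrt{C_0}\big)\Lambda\ \text{ on }\T.
\end{equation}
Let $\rho=1-1/N$ and $z\in\T$. By \eqref{pyth} and the Cauchy-Schwarz inequality for the Taylor series,
$$
|(\Phi_l^*S)(\rho z)-1|^2\le\frac{h_l-1}{1-\rho^2}\le C_0 .
$$
For $|u|\le1$ we have $\rho|1-u|\le|1-\rho u|\le|1-u|+1/N$. Applied to the factors of $S$, this gives $|S(z)|\le C\Lambda(z)|S(\rho z)|$. Applied to the linear factors of $\Phi_l^*$, it gives $|\Phi_l^*(z)|\le\rho^{-N}|\Phi_l^*(\rho z)|\le4|\Phi_l^*(\rho z)|$, by (P2). This proves \eqref{implication}.

Now let $M=\lfloor N/(2n+2)\rfloor$. Let $P_k$ be the polynomial $\Phi_M^*$ of the single factor $w_{s_k}(\bar z_kz)$, and put $E_k=(1-\bar z_kz)^{s_k}P_k-1$. By \eqref{oneh} and \eqref{pyth}, $\|E_k\|^2\le C/N$. By \eqref{implication}, $|1+E_k|$ is at most $C$ times the $k$-th factor of $\Lambda$.

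Our trial polynomial is $P=P_0\cdots P_n$. It has degree at most $\lfloor N/2\rfloor$, and $PS=\prod_k(1+E_k)$. Hence $|PS-1|\le C\sum_k|E_k|$ on $\T\setminus\Omega$, and $|PS-1|\le C\Lambda$ on $\Omega$. By \eqref{Lambda}, $\|PS-1\|^2\le C/N$. The bound on $h_l$ follows from (P1) and \eqref{pyth}.

For $l=N$ we obtain $\|E\|^2\le C/N$ and, by \eqref{implication}, $|1+E|\le C\Lambda$. Finally, $|E|^{2p}\le C|E|^2$ on $\T\setminus\Omega$ and $|E|^{2p}\le C\Lambda^{2p}$ on $\Omega$, so \eqref{Lambda} completes the proof.
\end{proof}

\subsection{Estimates along a radius}

We use Hilbert's inequality \cite[Chapter IX]{HLP} in its two standard forms: the matrix $(1/(j+k+1))_{j,k\ge0}$ is bounded on $\ell^2$, and the kernel $1/(x+y)$ is bounded on $L^q(0,\infty)$ for $1<q<\infty$. Put
$$
\psi(x)=\min(x,x^2),\qquad U=|B|+|Z|,\qquad \Psi=\psi(U).
$$

\begin{pro}\label{pro:radial}
For every $\xi\in\T$,
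\begin{equation}\label{Psi}
\int_0^1\Psi(\rho\xi)\,d\rho\le\frac CN,\qquad\text{and}\qquad \max_{|\zeta|\le3/4}\Psi(\zeta)\le\frac CN.
\end{equation}
\end{pro}

\begin{proof}
By (P3), $B_l=(u+c)/(1+\bar cu)$ with $u=\zeta B_{l-1}$ and $c=\Phi_l(0)$. This has modulus at most $(|u|+|c|)/(1+|cu|)\le|u|+|c|$. Iterating down to $L=\lfloor N/2\rfloor$, and using (P3) and Proposition \ref{pro:szego}, we get
\begin{equation}\label{Bbound}
|B(\zeta)|\le|\zeta|^{N-L}+\sum_{l=L+1}^N|\Phi_l(0)|\,|\zeta|^{N-l},\qquad
\sum_{l=L+1}^N|\Phi_l(0)|^2\le\ln\frac{h_L}{h_N}\le\frac CN.
\end{equation}
Hilbert's inequality for series now gives $\int_0^1|B(\rho\xi)|^2d\rho\le C/N$.

Next, $\bar B|\Phi_N|^2w=(1+E)\overline{\Phi_NS}$ on $\T$. Since $\zeta g_\zeta=\sum_{l\ge1}\zeta^l\bar z^l$ and $\Phi_NS\in H^2$, we have $\int\zeta g_\zeta\overline{\Phi_NS}\,d\mu=0$. Thus $h_NZ(\zeta)=\int\zeta g_\zeta E\,\overline{\Phi_NS}\,d\mu$. As $|\Phi_NS|=|1+E|$ and $h_N\ge1$,
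\begin{equation}\label{Zbound}
|Z|\le\mathcal{T}|E|+\mathcal{T}|E|^2,\qquad\text{where}\quad \mathcal{T}f(\zeta)=\int\frac{f(z)}{|z-\zeta|}\,d\mu(z).
\end{equation}
For $|\theta|\le\pi$ and $0\le\rho<1$ we have $|e^{i\theta}-\rho|\ge(|\theta|+1-\rho)/5$. By Hilbert's inequality for integrals, the map $f\mapsto\mathcal{T}f(\rho\xi)$ is therefore bounded from $L^q(\mu)$ to $L^q(0,1)$ for $q=2$ and $q=p$. The function $\psi$ is increasing, $\psi(3x)\le9\psi(x)$, and $\psi(x)\le x^q$ for $1\le q\le2$. Hence
$$
\Psi\le9\left(|B|^2+(\mathcal{T}|E|)^2+(\mathcal{T}|E|^2)^p\right),
$$
and the first estimate follows from \eqref{Ebounds}. For $|\zeta|\le3/4$, the Cauchy-Schwarz inequality in \eqref{Bbound} and \eqref{Zbound} gives $U\le CN^{-1/2}$, which implies the second.
\end{proof}

\subsection{Asymptotic behavior of the covariance}

\begin{pro}\label{pro:cov}
For $j\ne k$,
\begin{equation}\label{covasy}
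|\Cov(\lambda_j,\lambda_k)|+|\Cov(\lambda_j,\bar\lambda_k)+\ln(1-z_j\bar z_k)|\le\frac C{N\delta}.
\end{equation}
\end{pro}

\begin{proof}
Let $\mathcal{R}(\zeta,\eta)$ denote either $\Cov(g_\zeta,g_\eta)$ or $\Cov(g_\zeta,\bar g_\eta)-(1-\zeta\bar\eta)^{-2}$. We substitute \eqref{defV} into \eqref{defCov}. Fubini's theorem applies because $\int_0^1|g_{\rho z_j}(z)|\,d\rho$ has only a logarithmic singularity. Since
$$
\int_0^{z_j}\!\!\int_0^{\bar z_k}\frac{d\bar\eta\,d\zeta}{(1-\zeta\bar\eta)^2}=-\ln(1-z_j\bar z_k),
$$
it suffices to bound the integral of $|\mathcal{R}(\rho z_j,\rho'z_k)|$ over $(\rho,\rho')\in[0,1]^2$.

As $|B|\le1$, the definitions \eqref{defXYZ} give $|X|\le\Psi$ and $|Y|,|Z|\le U$. Distinguishing the cases $U_i\le1$ and $U_i>1$, we see that $U_1U_2\le\Psi_1+\Psi_2+\Psi_1\Psi_2$. Moreover $|1-\zeta\bar\eta|\ge|\zeta-\eta|$. Proposition \ref{pro:identity} thus yields
\begin{equation}\label{Rbound}
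|\mathcal{R}(\zeta,\eta)|\le4\,\frac{\Psi(\zeta)+\Psi(\eta)+\Psi(\zeta)\Psi(\eta)}{|\zeta-\eta|^2}.
\end{equation}
By \eqref{Psi}, $|\mathcal{R}|\le C/N$ when $|\zeta|=\frac12$ and $|\eta|=\frac34$. The maximum principle in each variable extends this bound to $\rho,\rho'\le\frac12$.

Now let $\zeta=\rho z_j$ and $\eta=\rho'z_k$ with $\max(\rho,\rho')\ge\frac12$. Then $|\rho-\rho'|\le|\zeta-\eta|$ and $\delta/2\le|\zeta-\eta|+|\rho-\rho'|$, so that $|\zeta-\eta|\ge(|\rho-\rho'|+\delta)/5$. The kernel $(|\rho-\rho'|+\delta)^{-2}$ is at most $\delta^{-2}$, and its integral in either variable is at most $2/\delta$. By \eqref{Rbound} and \eqref{Psi},
$$
\int_0^1\!\!\int_0^1|\mathcal{R}(\rho z_j,\rho'z_k)|\,d\rho\,d\rho'\le C\left(\frac1N+\frac1{N\delta}+\frac1{(N\delta)^2}\right).
$$
Since $1/N\le\delta\le2$, this proves the proposition.
\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

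\subsection{Proof of Theorem \ref{thm:sep}}

For $\vec\tau\in[0,1]^{n+1}$ put
$$
\mathcal{L}(\vec\tau)=\ln D_N\big(e^{\sum_k\tau_kV_k}\big)+\sum_{j\ne k}\tau_j\tau_ks_j\bar s_k\ln(1-\bar z_jz_k).
$$
The exponents $\tau_ks_k$ satisfy the same bounds as $s_k$, and
$$
\Cov(V_j,V_k)=2\re\left[\bar s_j\bar s_k\Cov(\lambda_j,\lambda_k)+\bar s_js_k\Cov(\lambda_j,\bar\lambda_k)\right].
$$
By \eqref{diffid} and Proposition \ref{pro:cov}, $|\partial_j\partial_k\mathcal{L}|\le C/(N\delta)$ on the whole cube for $j\ne k$. Let $\vec e_k$ be the coordinate vectors and $\vec1$ their sum. Since $\mathcal{L}(0)=0$,
$$
\mathcal{L}(\vec1)-\sum_k\mathcal{L}(\vec e_k)=\sum_k\int_0^1\left[\partial_k\mathcal{L}(\tau\vec1)-\partial_k\mathcal{L}(\tau\vec e_k)\right]d\tau=\Oh\left(\frac1{N\delta}\right).
$$
Toeplitz determinants are invariant under rotations of the weight, so $\mathcal{L}(\vec e_k)=\ln D_N(w_{s_k})$. This is \eqref{sep}.\hfill$\square$

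\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{The expansion.}
We allow $\vec\gamma$ to range over a compact subset of $(-\infty,1)^n$, and assume that $t\epsilon\ge1$. For the weight given by \eqref{choice}, we have $N\delta\to2t\min_k(r_{k+1}-r_k)\ge2t\epsilon$ as $N\to\infty$, and
$$
\ln(1-\bar z_jz_k)=\ln\frac{2t|r_k-r_j|}{N}-\frac{\pi i}2\sgn(k-j)+o(1).
$$
Insert \eqref{sep} and \eqref{oneD} into \eqref{limit}. The coefficient of $\ln N$ is $|\sum_ks_k|^2-|\alpha+\beta|^2=0$. Letting $N\to\infty$, we obtain
\begin{equation}\label{symmetric}
\begin{aligned}
\ln F={}&2it\sum_kb_kr_k-2\sum_{j<k}\re(s_j\bar s_k)\ln[2t(r_k-r_j)]+\frac{\pi i}2\sum_{j<k}(s_j\bar s_k-\bar s_js_k)\\
&+\ln\frac{\prod_kG(1+s_k)G(1+\bar s_k)}{G(1+\alpha+\beta)G(1+\alpha-\beta)}+\Oh\left(\frac1{t\epsilon}\right),
\end{aligned}
\end{equation}
with a constant independent of $\vec r$.

This is \eqref{main}. Indeed, the linear terms and the $G$-functions agree because $\bar b_k=-b_k$. For $j,k\ne m$ we have $-\re(s_j\bar s_k)=b_jb_k$ and $-\re(s_m\bar s_k)=(\beta-\sum_{l\ne m}b_l)b_k$, so the second sum equals the two logarithmic sums in the first line of \eqref{main}. Only pairs containing $m$ contribute to the third sum, which equals
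$$
\pi i\alpha\Big(\sum_{k<m}b_k-\sum_{k>m}b_k\Big)=-\frac\alpha2\ln\left[(1-\gamma_{m-1})(1-\gamma_m)\right].
$$

\paragraph{The derivatives.}
Let $\mathcal{E}(\vec\gamma)$ be the remainder in \eqref{main}, and let $\vec r$ be bounded. Fix $0<q_0<q_1<q<1$. We have just shown that $|\mathcal{E}|\le C/t$ on $[-q,q]^n$.

On the complex polydisk $|\gamma_k|\le q$ we have $|\re b_k|<\frac12$, so the explicit terms of \eqref{main} are analytic and $\Oh(t)$ there. The same is true of $\ln F=-\sum_{l\ge1}\frac1l\tr(K\sigma)^l$. To see this, note that $0\le K\le I$ implies $|\tr(K\sigma)^l|\le q^l\tr K$ and $\tr K\le-2\ln\det(I-\frac12K)$. The last quantity is $\Oh(t)$, by \eqref{main} with all $\gamma_k=\frac12$. Thus $|\mathcal{E}|\le Ct$ on the polydisk.

We interpolate between these bounds with the classical two-constants theorem. Suppose that $f$ is analytic in $|\gamma|\le q$, with $|f|\le C_1t$ there and $|f|\le C_1/t$ on $[-q,q]$. The function $\varpi(\gamma)=\frac2\pi|\arg\frac{q+\gamma}{q-\gamma}|$ is bounded and harmonic in each half-disk, and equals $0$ on the diameter and $1$ on the arcs. The maximum principle for $\ln|f|$ gives $|f|\le C_1t^{2\varpi-1}$. Since $\varpi(\gamma)\le C|\im\gamma|$ for $|\gamma|\le q_1$, we conclude that
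$$
|f|\le\frac{C_2}t\quad\text{on}\quad \mathcal{U}_t=\{\gamma:\ |\gamma|\le q_1,\ |\im\gamma|\le1/\ln t\}.
$$
Applying this to $\gamma_0,\dots,\gamma_{n-1}$ in turn, we get $|\mathcal{E}|\le C/t$ on $\mathcal{U}_t^n$. For large $t$, this set contains the polydisk of radius $1/\ln t$ about any point of $[0,q_0]^n$. By Cauchy's inequalities, the derivatives of order $\ell$ at such a point are $\Oh((\ln t)^\ell/t)$.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:PV}}

We derive the differential equations by the commutator method of \cite{IIKS,TW}.

\paragraph{Linear equations.}
We rescale to the interval $(r_0,r_n)$. In this subsection $A$, $K$ and $\sigma$ stand for $A(tx)$, $tK(tx,tx')$ and $\sigma(tx)$. Then $\sigma$ does not depend on $t$, and the first formula in \eqref{kernel} still holds. The kernel $K$ is real and symmetric, and $\|K\sigma\|<1$. Put
$$
Q=(I-K\sigma)^{-1}A,\quad Q_k=Q(r_k)\ \ (k\ne m),\quad J_1=\frac1{2\pi}\int Q\bar A\sigma\,dx\in\mathbb{R},\quad J_2=\frac1{2\pi}\int QA\sigma\,dx .
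$$
The function $Q/\omega$ is entire in $x$. As $t\to0^+$ we have $|K(x,x')|\le Ct^{2\alpha+1}\omega(x)\omega(x')$, and hence
\begin{equation}\label{smallt}
A=\kappa t^\alpha\omega\,(1+\Oh(t)),\qquad Q=A\,(1+\Oh(t^{2\alpha+1})).
\end{equation}

Kummer's transformation $\phi(a,b,z)=e^z\phi(b-a,b,-z)$ and the relation $z\phi'(a,b,z)=(b-a)\phi(a-1,b,z)+(a-b+z)\phi(a,b,z)$ give
$$
t\partial_tA=(itx+\beta)A+(\alpha-\beta)\bar A,\qquad 2\pi\,\partial_tK(x,x')=A(x)\bar A(x')+\bar A(x)A(x').
$$
Consequently $\partial_t\ln F=-2J_1$ and $(I-K\sigma)\partial_tQ=\partial_tA+J_1A+J_2\bar A$. By \eqref{kernel}, $(I-K\sigma)(ixQ)=ixA+J_1A-J_2\bar A$. Subtracting, we obtain
\begin{equation}\label{Qt}
t\partial_tQ=(itx+\beta)Q+W\bar Q,\qquad W=\alpha-\beta+2tJ_2 .
\end{equation}
For fixed $x\in[r_0,r_n]$ this is a real-linear equation in $t$. By \eqref{smallt}, $Q/\omega$ therefore never vanishes.

For $R=(I-K\sigma)^{-1}K$, the identity $[x,R]=(I-K\sigma)^{-1}[x,K](I-\sigma K)^{-1}$ shows that
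$$
R(x,x')=\frac{Q(x)\bar Q(x')-\bar Q(x)Q(x')}{2\pi i(x-x')}.
$$
Let $\Delta_k=\gamma_k-\gamma_{k-1}$ be the jump of $\sigma$ at $r_k$. Differentiation with respect to $r_k$, $k\ne m$, gives $\partial_{r_k}Q(x)=-\Delta_kR(x,r_k)Q_k$ and $2\pi\partial_{r_k}J_1=-\Delta_k|Q_k|^2$. Since $Q$ depends only on $tx$ and $t\vec r$, and $tJ_1$ only on $t\vec r$, it follows that
\begin{equation}\label{Qx}
x\partial_xQ=t\partial_tQ+\sum_{k\ne m}r_k\Delta_kR(x,r_k)Q_k,\qquad
\partial_t(t\partial_t\ln F)=\frac1\pi\sum_{k\ne m}r_k\Delta_k|Q_k|^2 .
\end{equation}

\paragraph{The Hamiltonian system.}
Define $y$, $v_k$, $u_k$ and $d_1$, $d_2$ by
\begin{gather*}
y=\lim_{x\to0}\frac{\bar Q(x)}{Q(x)},\qquad v_k=y\,\frac{Q_k}{\bar Q_k},\qquad u_kv_k=\frac{\Delta_k}{2\pi i}|Q_k|^2,\\
d_1=\alpha+\beta-\sum_{k\ne m}u_k(v_k-1),\qquad d_2=\alpha-\beta-\sum_{k\ne m}u_kv_k(v_k-1).
\end{gather*}
Then $|y|=|v_k|=1$ and $d_1=\bar d_2$. Dividing the first equation of \eqref{Qx} by $Q$ and letting $x\to0$, we find $Wy=d_2$. Thus \eqref{defH} can be written as
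\begin{equation}\label{Hshort}
tH=2it\sum_{k\ne m}r_ku_kv_k+d_1d_2-\alpha^2+\beta^2,\qquad d_1d_2=|W|^2 .
\end{equation}
Equation \eqref{Qt} gives $tQ_k'/Q_k=itr_k+\beta+d_2/v_k$ and $ty'/y=d_1-d_2-2\beta$. Hence
\begin{align*}
tv_k'&=2itr_kv_k-(v_k-1)(d_1v_k+d_2)=t\,\partial_{u_k}H,\\
t(u_kv_k)'&=u_k(d_2+d_1v_k^2)=t\,(u_k\partial_{u_k}H-v_k\partial_{v_k}H).
\end{align*}
As $v_k\ne0$, this is \eqref{CPV}. Along the solution, $(tH)'=2i\sum r_ku_kv_k$, which equals $\partial_t(t\partial_t\ln F)$ by \eqref{Qx}. By \eqref{smallt} and \eqref{Hshort}, both $tH$ and $t\partial_t\ln F$ tend to $0$ as $t\to0^+$. Therefore $H=\partial_t\ln F=-2J_1$. Inserting \eqref{smallt} into $J_1$ gives \eqref{H0}, and the integral representation follows because $F\to1$.

\paragraph{Large $t$.}
We first check that the $Q_k$ are bounded. Let $\Pi_N$ be the monic orthogonal polynomial of degree $N$ for the weight \eqref{wsigma}. In the notation of the proof of Proposition \ref{pro:limit}, the projection $K_N$ maps $\Pi_N$ to $\Pi_N-\Phi_N$ and annihilates $(1-\sigma_N)\Pi_N$. So $(I-K_N\sigma_N)\Pi_N=\Phi_N$, and that proof shows that $\widehat\Pi_N(tx)\to Q(x)$ in $L^2(r_0,r_n)$. Here $a_k=0$ for $k\ne m$, so the first bound in \eqref{Ebounds} yields $|Q(x)|\le C(1+|2tx|^{-1})^{a_m}$ for $t\epsilon\ge1$. Hence $Q_k$, $u_k$ and $W$ are $\Oh(1)$.

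Write $W=d_2/y=\sum_{k=0}^nW_k$, where
$$
W_k=-\frac{\Delta_k}{2\pi i}Q_k^2\quad(k\ne m),\qquad W_m=\frac1y\Big(\alpha-\beta+\sum_{k\ne m}u_kv_k\Big).
$$
The equations above give $W_k'=2ir_kW_k+\Oh(1/t)$ for every $k$. Integrating by parts, we get
\begin{equation}\label{osc}
\int_t^\infty W_j\bar W_k\,\tau^{-l}\,d\tau=\Oh(t^{-l}),\qquad j\ne k,\quad l=1,2.
\end{equation}
In $t(u_kv_k)'=W\bar W_k-\bar WW_k$ the diagonal terms cancel. By \eqref{osc}, each $u_kv_k$ is a constant plus $\Oh(1/t)$, and then so is each $|W_k|^2$. By \eqref{Hshort}, $H'=(\alpha^2-\beta^2-|W|^2)/t^2$. A second use of \eqref{osc} gives $H=H_0+H_1/t+\Oh(t^{-2})$. The constants $H_0$ and $H_1$ must be the coefficients of $t$ and $\ln t$ in \eqref{symmetric}, namely
$$
H_0=2i\sum_kb_kr_k,\qquad H_1=\sum_k|s_k|^2-|\alpha+\beta|^2=-\sum_kb_k^2-2\beta b_m .
$$
This proves \eqref{Hinf}.\hfill$\square$

\appendix
\section{The weight with one singularity}

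The polynomials \eqref{onePhi} appear in Askey's commentary in \cite{As}, and the determinant $D_N(w_s)$ was evaluated in \cite{BS}. Here is a short verification. Put $c=1+s+\bar s$. We use Cauchy's beta integral and the Chu-Vandermonde sum \cite[\S5.12 and \S15.4]{DLMF}:
$$
\int(1-z)^u(1-\bar z)^v\,d\mu=\frac{\Gamma(1+u+v)}{\Gamma(1+u)\Gamma(1+v)}\quad(\re(u+v)>-1),\qquad
{}_2F_1(-N,b;c;1)=\frac{(c-b)_N}{(c)_N}.
$$
The polynomial \eqref{onePhi} is monic, and termwise integration gives
$$
\int\Phi_N(z)(1-\bar z)^lw_s\,d\mu
=\frac{(c)_N\,\Gamma(c+l)\,{}_2F_1(-N,c+l;c;1)}{\Gamma(N+1+s)\Gamma(l+1+\bar s)}
=\frac{(-l)_N\,\Gamma(c+l)}{\Gamma(N+1+s)\Gamma(l+1+\bar s)}.
$$
This vanishes for $0\le l<N$, which proves \eqref{onePhi}. For $l=N$ the left-hand side is $(-1)^Nh_N$, and \eqref{oneh} follows with Stirling's formula. By (P1) and $G(1+z)=\Gamma(z)G(z)$,
$$
D_N(w_s)=\frac{G(1+s)G(1+\bar s)}{G(1+s+\bar s)}\cdot\frac{G(N+1)G(N+1+s+\bar s)}{G(N+1+s)G(N+1+\bar s)}.
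$$
Finally, \eqref{oneD} follows from Barnes' expansion \cite[\S5.17]{DLMF} in the form
$$
\ln\frac{G(N+1+u)}{G(N+1)}=u\left(N\ln N-N+\tfrac12\ln2\pi\right)+\frac{u^2}2\ln N+o(1).
$$

\end{document}
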